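\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The localisation scale of the interfaces\\ in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerf and Zhou define the interface in a cubic box $\Lambda$ as the set of the edges where a Bernoulli percolation configuration differs from a coupled configuration in which the top and the bottom of $\Lambda$ are disconnected. For $p$ close to $1$, they showed that it lies within a distance of order $\ln^2|\Lambda|$ of the pivotal edges or of the boundary. We prove that, for every $d\ge2$ and every $p\in\,]p_c,1[$, the Hausdorff distance between the interface and the set of the pivotal edges is exactly of order $\ln|\Lambda|$. The upper bound comes from an exponential estimate which holds uniformly up to the boundary. We prove also a version of this estimate conditioned on the distance to the pivotal edges.
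\end{abstract}

\section{Introduction}

When two phases are forced to coexist, the surface which separates them is governed on large scales by a variational principle. For percolation, this has been established throughout the supercritical regime, see \cite{Cerf} and the review \cite{BIV}. Much less is known on the scale of the lattice. In dimensions three and higher, the precise descriptions, from the rigidity theorem of Dobrushin \cite{Dob} to the study of the maximal height by Gheissari and Lubetzky \cite{GL}, are mostly perturbative. Moreover, a pure phase has defects of its own, and a single configuration does not tell which defects are due to the coexistence. Cerf and Zhou \cite{CZ} proposed to identify them by comparing two configurations. We determine here the scale on which the resulting interface is localised, for all the supercritical parameters.

We consider Bernoulli bond percolation with parameter $p$ in the box $\Lambda=\{0,\dots,n\}^d$, where $d\ge 2$ and $n\ge2$. Let $\cD$ be the event that no open path joins the top side $T$ to the bottom side $B$. Two configurations $X$ and $Y$ are updated simultaneously, one edge at a time and with the same coins, except that $Y$ refuses the updates which would take it out of $\cD$. Let $\mu_p$ be the equilibrium law of the pair $(X,Y)$. Its marginals are the Bernoulli measure $P_p$ and the conditioned measure $P_\cD=P_p(\,\cdot\,|\,\cD)$. The interface and the set of the pivotal edges are\footnote{These are the definitions 2.1 and 2.2 of \cite{CZ}, also used in \cite{CZ2,Zhou}. In particular, $\cP$ is a function of $Y$ alone. The numbers of the statements of \cite{CZ} refer to its arXiv version.}
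$$\cI=\big\{\,e: X(e)\neq Y(e)\,\big\},\qquad
\cP=\big\{\,e:\text{opening $e$ in $Y$ connects $T$ to $B$}\,\big\}.$$
We write $\dist$ for the Euclidean distance. The main theorem of \cite{CZ} says that, for $p$ close enough to $1$, for $c\ge1$ and for $\Lambda$ large,
\begin{equation}\label{old}
\mu_p\Big(\exists e\in\cP\cup\cI,\ \dist\big(e,\Lambda^c\cup\cP\setminus\{e\}\big)\ge\kappa c^2\ln^2|\Lambda|\Big)\le\frac1{|\Lambda|^c}.
\end{equation}
Cerf and Zhou ask whether such a result holds for every $p$ above the critical point $p_c$ (their question~1), and whether the square can be removed from the logarithm (their question~3). For $p$ close to $1$, they reached the order $\ln|\Lambda|$ for a smaller quantity, the distance from $e$ to $\Lambda^c\cup\cP\cup\cI\setminus\{e\}$ \cite{CZ2}. Zhou \cite{Zhou} extended \eqref{old} to the FK and Ising models at low temperature, still with $\ln^2|\Lambda|$. To our knowledge, both questions have remained open. Our main result answers them, and it dispenses with the boundary $\Lambda^c$.

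\begin{thm}\label{main}
Let $d\ge2$ and $p_0\in\,]p_c,1[$. There exist $a,C,\kappa>0$ such that, for any $p\in[p_0,1[$, any box $\Lambda$, any edge $e$ of $\Lambda$ and $0\le r\le n$,
$$\mu_p\Big(e\in\cP\cup\cI,\ \dist\big(e,\cP\setminus\{e\}\big)\ge r\Big)\le Ce^{-ar}.$$
Consequently, for any $c\ge1$ such that $\kappa c\ln|\Lambda|\le n$,
$$\mu_p\Big(\exists e\in\cP\cup\cI,\ \dist\big(e,\cP\setminus\{e\}\big)\ge\kappa c\ln|\Lambda|\Big)\le\frac1{|\Lambda|^c}.$$
\end{thm}
\noindent No edge is further than $n$ from $\Lambda^c$, so \eqref{old} holds in every box with $\kappa c\ln|\Lambda|$ in place of $\kappa c^2\ln^2|\Lambda|$. This order cannot be improved, even far from the boundary. We denote by $d_H$ the Hausdorff distance.

\begin{thm}\label{sharp}
Let $d\ge2$ and $p\in\,]p_c,1[$. There exists $\kappa>1$ such that
$$\lim_{n\to\infty}\mu_p\Big(\frac1\kappa\ln|\Lambda|\le\max_{e\in\cI}\dist(e,\Lambda^c\cup\cP)\le d_H(\cI,\cP)\le\kappa\ln|\Lambda|\Big)=1.$$
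\end{thm}

We turn to conditional statements. A cut is a minimal set of edges separating $T$ from $B$, and $\mathcal C$ denotes the collection of the cuts which are closed in $Y$. Theorem~1.3 of \cite{CZ} controls an edge given that there is a closed cut at a distance of order $\ln^2|\Lambda|$, for $p$ close to $1$. We strengthen it as follows.

\begin{thm}\label{cut}
Let $d\ge2$ and $p_0\in\,]p_c,1[$. There exist $a,C>0$ such that, for any $p\in[p_0,1[$, any box $\Lambda$, any edge $e$ and any $r\ge0$ for which the conditioning is defined,
$$\mu_p\Big(e\in\cP\cup\cI\ \Big|\ \exists\, \Gamma\in\mathcal C,\ \dist(e,\Gamma)\ge r\Big)\le Ce^{-ar}.$$
\end{thm}
\noindent Cerf and Zhou explain that they wished to condition on the distance to $\cP$ itself, and they leave this problem open. The next theorem solves it.

\begin{thm}\label{cond}
Let $d\ge2$ and $p\in\,]p_c,1[$. There exist $a,C>0$ such that, for any box $\Lambda$, any edge $e$ and $0\le r\le n/4$,
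$$\mu_p\Big(e\in\cP\cup\cI\ \Big|\ \dist\big(e,\cP\setminus\{e\}\big)\ge r\Big)\le Ce^{-ar}.$$
\end{thm}

Let us describe the proofs. We keep the general plan of \cite{CZ}. An edge enters the interface only when it is pivotal, and it is soon updated again. Thus, after a time reversal, the problem is to bound the speed of the pivotal edges. In \cite{CZ}, this is done by counting closed space--time paths, which requires $p$ close to $1$. We compare instead $Y$ with a free dynamics started from the same configuration. A new disagreement can appear far from the older ones only if the free configuration has two large disjoint clusters there. Tracing the disagreements backwards, we get a chain of boxes, and we thin it out so that every other box is independent. No decorrelation in time is needed, and the speed estimate holds on time intervals of any length. This is what removes the square. Paths of disagreement are classical for Gibbs measures and for Glauber dynamics of finite range \cite{vdB,Mar}; the difficulty here is that the range is unbounded.

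We need also a static estimate: wherever the clusters of $T$ and $B$ come close, there is a pivotal edge nearby. To prove it, we condition on the cluster of $T$, as in \cite{Zhou}, and we resample the edges which touch it. Theorem~\ref{sharp} relies on a surgery which brings the two clusters in contact at the end of a thin tube. For theorem~\ref{cond}, we must show that the pivotal edges are not pinned near a particular point of the box. This follows from the next proposition.

\begin{prop}\label{deloc}
Let $d\ge 2$, $p\in\,]p_c,1[$ and $\alpha\in\,]0,1[$. There exists $b>0$ such that, for $n$ large enough and for any horizontal slab of $\Lambda$ of height $\lfloor\alpha n\rfloor$, the $P_\cD$ probability that no open path crosses this slab vertically is at least $b$.
\end{prop}
\noindent Its proof combines a correlation inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK} with the minimal section argument of the Wulff construction \cite{BIV,Cerf}. We iterate the latter as in De Giorgi's density estimates for minimal surfaces; see \cite{BI} for related ideas in the Ising model.

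We treat only Bernoulli percolation in a straight box, and our constants are not explicit. Two questions remain.
\smallskip

\noindent{\bf Question 1}. Does $d_H(\cI,\cP)/\ln|\Lambda|$ converge in probability?
\smallskip

\noindent{\bf Question 2}. Does theorem~\ref{main} hold for the FK interfaces of \cite{Zhou}?
\smallskip

Section~\ref{s.model} contains the definitions and the results that we quote. The static estimates are proved in section~\ref{s.static} and the speed estimate in section~\ref{s.speed}. We deduce theorems~\ref{main} and~\ref{cut} in section~\ref{s.loc}. Section~\ref{s.sharp} is devoted to theorem~\ref{sharp}, and section~\ref{s.cond} to proposition~\ref{deloc} and theorem~\ref{cond}.

\section{The setting and the tools}\label{s.model}

\subsection{Boxes and clusters}
\paragraph{The edges.} For $V\subset\Lambda$, we denote by $\Ed(V)$ the set of the nearest neighbour edges having both endpoints in $V$, and we call them the edges of $V$. An edge touches $V$ if it has at least one endpoint in $V$. We set $N=|\Ed(\Lambda)|$, $B=\{x\in\Lambda:x_d=0\}$ and $T=\{x\in\Lambda:x_d=n\}$.

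\paragraph{The small boxes.} We write $\|\cdot\|$ for the supremum norm, which we use also to measure diameters. For $x\in\Lambda$ and $r\in\mathbb N$, we set
$$Q(x,r)=\{\,y\in\Lambda:\|y-x\|\le r\,\},\qquad S(x,r)=\{\,y\in\Lambda:\|y-x\|=r\,\}.$$

\paragraph{The clusters.} We identify a configuration with its set of open edges. The clusters of $V$ are the connected components of $V$ for the open edges of $V$. We denote by $O(T)$ and $O(B)$ the sets of the vertices joined to $T$ and to $B$ by an open path. In a configuration of $\cD$, an edge is pivotal if and only if it joins $O(T)$ to $O(B)$. We say that a box $Q$ is \emph{pivotal} if it meets both $O(T)$ and $O(B)$. Considering the first and last visits to $Q$ of a path from $T$ to $B$, we see that
\begin{equation}\label{nonpiv}
\big\{\,\omega\in\cD: Q\text{ is not pivotal}\,\big\}=\big\{\,\omega:\omega\cup\Ed(Q)\in\cD\,\big\}.
\end{equation}
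In particular, this event does not depend on the edges of $Q$.

\paragraph{The constants.} The letters $a,C$ stand for positive constants which may change from line to line. In sections~\ref{s.static} to~\ref{s.loc}, we suppose that $p\in[p_0,1[$ and they depend only on $d$ and $p_0$. Afterwards they may depend on $p$.

\subsection{The coupled dynamics}
Let $(E_t)_{t\ge1}$ be uniform edges of $\Lambda$ and let $(\xi_t)_{t\ge1}$ be Bernoulli variables with parameter $p$. All these variables are independent, and independent of the initial pair $(X_0,Y_0)$, which satisfies $Y_0\in\cD$ and $Y_0\subset X_0$. We denote by $\cP_t$ the set of the pivotal edges of $Y_t$, and we set $\cI_t=X_t\setminus Y_t$. At time $t$, only the edge $E_t$ is updated:
$$X_t(E_t)=\xi_t,\qquad Y_t(E_t)=\begin{cases}0&\text{if }E_t\in\cP_{t-1},\\ \xi_t&\text{otherwise.}\end{cases}$$
The update is \emph{blocked} if $E_t\in\cP_{t-1}$ and $\xi_t=1$. An edge which has been updated belongs to $\cI_t$ if and only if its last update was blocked. The measure $\mu_p$ is the unique invariant law of this chain \cite[section 2.3]{CZ}.

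The process $(Y_t)$ is a Markov chain by itself. Updating a given edge amounts to resampling it from its conditional law under $P_\cD$, and this operation is reversible for $P_\cD$. Hence, if $Y_0$ has law $P_\cD$,
\begin{equation}\label{rev}
(Y_0,E_1,Y_1,\dots,E_m,Y_m)\quad\text{has the same law as}\quad(Y_m,E_m,Y_{m-1},\dots,E_1,Y_0).
\end{equation}

\subsection{The classical results}
Apart from the Harris inequality, theorems~\ref{main} and~\ref{cut} use only the next proposition.

\begin{prop}\label{slab}
Let $p_0>p_c$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $d\ge3$, there exist $L\ge1$ and $\delta>0$ with the following property. Let $m\ge3$ and consider a rectangular box having one side of length $L$ and the others of lengths in $[m,2m]$. Any two of its vertices are connected inside it with $P_{p_0}$ probability at least $\delta$.
\item If $d=2$, there exists $a>0$ such that $\{0,\dots,m\}\times\{1,\dots,w\}$ is crossed from left to right by an open path with $P_{p_0}$ probability at least $1-me^{-aw}$, for all $m,w\ge1$.
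\end{enumerate}
\end{prop}
\noindent For the boxes $[-k,k]^{d-1}\times[0,L]$, point (a) is lemma~7.78 of \cite{Gri}, a consequence of the theorem of Grimmett and Marstrand \cite{GM}. A box as in (a) is the union of at most $3^{d-1}$ overlapping boxes of this type, with $k=\lfloor m/2\rfloor$, and the Harris inequality applies. Point (b) follows from duality, Kesten's theorem and the subcritical exponential decay \cite[chapters 5 and 11]{Gri}.

The next two results are needed only in section~\ref{s.cond}. The first is due to Pisztora \cite{Pis} for $d\ge3$, in combination with \cite{GM}; for $d=2$ we refer to \cite{CM}. We denote by $\theta=\theta(p)$ the density of the infinite cluster. A cube $K$ is \emph{regular} if one of its clusters meets all its faces and has at least $0.9\,\theta|K|$ vertices, while its other clusters meeting its boundary have at most $0.1\,\theta|K|$ vertices in total.

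\begin{prop}\label{pisztora}
Let $p>p_c$. There exists $a>0$ such that, for $m$ large enough, a cube of side $m$ is irregular with probability at most $\exp(-am^{d-1})$, and it has two clusters of diameter at least $m/2$ with probability at most $\exp(-am)$.
\end{prop}

\begin{prop}[{\cite[theorems 1.3 and 1.4]{BHK}}]\label{bhk}
Consider Bernoulli percolation on a finite graph, conditioned on the event that two given sets of vertices are not connected. Let $O,O'$ be the clusters of these two sets. Two decreasing functions of $O$ are positively correlated. So are an increasing function of $O$ and a decreasing function of $O'$.
\end{prop}

We recall finally a standard isoperimetric inequality. For $F\subset\Delta$, we denote by $\partial_\Delta F$ the set of the edges joining $F$ to $\Delta\setminus F$.

\begin{lem}\label{iso}
Let $\Delta$ be a rectangular box whose longest side has $m$ vertices and let $F\subset\Delta$ be such that $|F|\le\frac34|\Delta|$. For a constant $C$ depending only on $d$,
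$$|F|^{(d-1)/d}\le Cm|\Delta|^{-1/d}\,|\partial_\Delta F|,\qquad |F|\le Cm\,|\partial_\Delta F|.$$
\end{lem}
\begin{proof}
Let $\phi=|F|/|\Delta|$. By the Loomis--Whitney inequality, in some coordinate direction, a proportion at least $\phi^{(d-1)/d}$ of the lines of $\Delta$ meet $F$. A proportion at most $\phi$ of these lines are included in $F$. Thus $|\partial_\Delta F|\ge m^{-1}|\Delta|\,\phi^{(d-1)/d}(1-\phi^{1/d})$, which gives both inequalities.
\end{proof}

\section{The pivotal boxes}\label{s.static}

For $1\le s<r$, let $\cA(x,s,r)$ be the event that two distinct clusters of $Q(x,r)$ meet both $Q(x,s)$ and $S(x,r)$. We bound its probability by peeling successive shells, a classical method (see \cite{CCN} and \cite[section 7.4]{Gri}). We give the details because we need the bound up to the boundary of $\Lambda$, and with some edges prescribed.

\begin{lem}\label{arms}
Let $x\in\Lambda$ and $1\le s<r\le n/2$. Suppose that the edges are independent and that each edge outside $\Ed(Q(x,s))$ is open with probability at least $p_0$. Then $\cA(x,s,r)$ has probability at most $Cs^{2d}e^{-a(r-s)}$.
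\end{lem}
\begin{proof}
Let $w\ge1$ and consider the shells $Q(x,k+w)\setminus Q(x,k)$, where $k\in s+w\mathbb N$ and $k+w\le r$. Such a shell is the union of the $2d$ plates
$$\big\{\,y\in Q(x,k+w):\pm(y_i-x_i)>k\,\big\},\qquad1\le i\le d.$$
We call it full if each plate is empty or has exactly $w$ layers. Each face of $\Lambda$ prevents at most one shell from being full. Since $r\le n/2$, there is a non-empty plate for each $i$, and the sides of a non-empty plate in the other directions have lengths in $[k+w,2(k+w)]$. Two non-empty plates with different indices $i$ intersect.

Suppose that $d\ge3$ and take $w=L+1$. By proposition~\ref{slab} and the Harris inequality, two given vertices of a full shell are connected inside it with probability at least $\delta^{2d}$. Fix $u,v\in Q(x,s)$. Let $A_k$ be the event that $u,v$ belong to distinct clusters of $Q(x,k)$, both meeting $S(x,k)$. These events decrease with $k\ge s$. We condition on a configuration of $Q(x,k)$ realising $A_k$, and we suppose that the next shell is full. If one of the two clusters has no neighbour in this shell, then $A_{k+w}$ fails. Otherwise, they are joined through the shell with probability at least $p_0^2\delta^{2d}$. Therefore
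$$P(A_r)\le\big(1-p_0^2\delta^{2d}\big)^{\lfloor(r-s)/w\rfloor-2d},$$
and we sum over $u,v$.

Suppose that $d=2$. We may assume that $w=\lfloor(r-s)/5\rfloor\ge1$. Then at least one shell is full. With probability at least $1-8re^{-aw}$, all its non-empty plates are crossed lengthwise by open paths. The crossings of two perpendicular plates intersect, so they all belong to one cluster. A path from $Q(x,s)$ to $S(x,r)$ crosses some plate transversally, hence it meets this cluster. We conclude with $r\le s(r-s+1)$.
\end{proof}

For a configuration $\omega$, we set $\overline\omega=\omega\cup\Ed(T)\cup\Ed(B)$. If $\omega\in\cD$, then $O(T)$ and $O(B)$ are two distinct clusters of $\overline\omega$. For any $x\in\Lambda$, each of them contains a vertex $y$ with $\|y-x\|\ge n/2$. Thus, for $1\le s<r\le n/2$,
\begin{equation}\label{pivarms}
Q(x,s)\text{ is pivotal in }\omega\quad\Longrightarrow\quad\overline\omega\in\cA(x,s,r).
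\end{equation}

We shall transfer estimates from $P_p$ to $P_\cD$ by the following \emph{resampling}. Let $Y$ have law $P_\cD$, and let $\omega$ be obtained from $Y$ by giving new independent Bernoulli states to the edges touching $O(T)$. If $V\cap B=\emptyset$, the event $\{O(T)=V\}$ implies $\cD$, and it depends only on the edges touching $V$. Hence, conditionally on the set $O(T)$ of $Y$, the configuration $\omega$ has law $P_p$.

\begin{prop}\label{touch}
For $x\in\Lambda$ and $1\le s\le n/4$,
$$P_\cD\Big(Q(x,s)\text{ is pivotal},\ \cP\cap\Ed(Q(x,2s))\subset\Ed(Q(x,s))\Big)\le Ce^{-as}.$$
\end{prop}
\begin{proof}
Let $Y,\omega$ be as above; the sets $O(T),O(B)$ refer to $Y$. We condition on $O(T)=V$. We build $\omega'$ from $\omega$ by opening the edges of $V$ and of $B$, and by closing the edges of $Q(x,s)$ having exactly one endpoint in $V$. Lemma~\ref{arms} applies to $\omega'$, so it is enough to show that the event of the proposition implies $\omega'\in\cA(x,s,2s)$.

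Both $V$ and $O(B)$ are connected in $\omega'$. If $Q(x,s)$ is pivotal, each of them contains a path of $Q(x,2s)$, open in $\omega'$, from $Q(x,s)$ to $S(x,2s)$. Suppose that these paths are in the same cluster of $Q(x,2s)$ for $\omega'$. We follow an open path of $\omega'$ in this box from $O(B)$ until it hits $V$. Its edges, except the last one, do not touch $V$, so they are open in $Y$ or they are edges of $B$. Hence its last edge joins $O(B)$ to $V$, and it is pivotal in $Y$. Being open in $\omega'$, it is not an edge of $Q(x,s)$. Thus the event of the proposition fails.
\end{proof}

The resampling gives also a lower bound on $|\cP|$, which will be used in section~\ref{s.sharp}.

\begin{lem}\label{many}
We have $\Ex_\cD\big((1-p)^{|\cP|}\big)\le P_p(\cD)\le Ce^{-an}$.
\end{lem}
\begin{proof}
Given $Y$, its pivotal edges are all closed in $\omega$ with probability $(1-p)^{|\cP|}$. In this case, all the edges leaving $O(B)$ are closed in $\omega$, and $\omega\in\cD$. The second inequality follows from proposition~\ref{slab}, applied to $\Lambda$ if $d=2$, and to $\lfloor n/(L+1)\rfloor$ disjoint vertical slabs if $d\ge3$.
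\end{proof}

\section{Speed of the pivotal edges}\label{s.speed}

The natural unit of time is $N$ steps. In this unit, the pivotal edges invade a region which is initially Bernoulli at a bounded speed.

\begin{prop}\label{speed}
Let $x$ be an endpoint of an edge $e$ and let $1\le r\le n/2$. Suppose that, in $Y_0$, the edges of $Q(x,r)$ are independent Bernoulli variables with parameter $p$. Then
$$\forall t\ge0\qquad P(e\in\cP_t)\le C\exp\Big(\frac{Ct}N-ar\Big).$$
\end{prop}

The statement concerns only $(Y_t)$, so we take $X_0=Y_0$ in this section. We set $\cA_\ell(y)=\{\omega:\overline\omega\in\cA(y,1,\ell)\}$ for $2\le\ell\le n/2$, and we let $\cA_0(y)$ and $\cA_1(y)$ be the whole space. The event $\cA_\ell(y)$ depends only on the edges of $Q(y,\ell)$. By \eqref{pivarms}, it occurs whenever $y$ is an endpoint of a pivotal edge. By lemma~\ref{arms}, there exist $a_1,C_1>0$ such that
\begin{equation}\label{onebox}
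P_p\big(\cA_\ell(y)\big)\le C_1e^{-a_1\ell},\qquad 0\le\ell\le n/2.
\end{equation}

\subsection{Construction of the chain of boxes}
\begin{lem}\label{chain}
If $e\in\cP_t$, there exist $k\ge0$, vertices $y_0=x,y_1,\dots,y_k$, integers $\ell_0,\dots,\ell_k\ge0$ and times $t=t_0>t_1>\dots>t_k\ge0$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\|y_{j+1}-y_j\|\le\ell_j+\ell_{j+1}+2$ for $j<k$, and $\|y_k-x\|+\ell_k=r$;
\item the boxes $Q(y_j,\ell_j)$ are included in $Q(x,r)$, and two of them are disjoint if their indices differ by at least $2$;
\item for $1\le j\le k$, the vertex $y_j$ is an endpoint of $E_{t_j+1}$;
\item for $0\le j\le k$, we have $X_{t_j}\in\cA_{\ell_j}(y_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
We start from $(y_0,t_0)=(x,t)$. Suppose that $y_i\in Q(x,r)$ is an endpoint of an edge of $\cP_{t_i}$. Let $\ell_i$ be the largest $\ell\in\{0,\dots,r-\|y_i-x\|\}$ such that $X_{t_i}$ and $Y_{t_i}$ agree on the edges of $Q(y_i,\ell)$. Since $Y_{t_i}$ belongs to $\cA_{\ell_i}(y_i)$, so does $X_{t_i}$. If $\ell_i=r-\|y_i-x\|$, we stop. Otherwise $Q(y_i,\ell_i+1)$ is included in $Q(x,r)$ and it contains an edge of $\cI_{t_i}$. As $\cI_0$ is empty, this edge had a blocked update at some time $t_{i+1}+1\le t_i$. It belongs to $\cP_{t_{i+1}}$, and we take for $y_{i+1}$ one of its endpoints. The times decrease strictly, so the procedure stops at some index $m$.

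Two consecutive boxes $Q_i=Q(y_i,\ell_i+1)$ intersect. We set $i_0=0$ and, as long as $i_j<m$, we let $i_{j+1}$ be the largest index $i$ such that $Q_i$ meets $Q_{i_j}$. The subsequence indexed by $i_0<\dots<i_k=m$ has the four properties.
\end{proof}

\subsection{Proof of proposition~\ref{speed}}
We fix a sequence $(y_j,\ell_j,t_j)_{0\le j\le k}$ satisfying (i) and (ii). The event (iii) has probability at most $(2d/N)^k$. Let us condition on the whole sequence $(E_u)_{u\ge1}$. For an edge $f$ of $Q(x,r)$, the variable $X_{t_j}(f)$ is then either $Y_0(f)$ or a specified coin $\xi_u$ with $E_u=f$. Distinct edges use distinct variables, whatever the times at which they are observed. By (ii), the events in (iv) with $j$ even are therefore independent, and they satisfy \eqref{onebox}. The same holds for $j$ odd. Taking the geometric mean of the two bounds, we obtain
$$P\big(\text{(iii) and (iv)}\big)\le\Big(\frac{2d}N\Big)^k\prod_{j=0}^k\sqrt{C_1}\,e^{-a_1\ell_j/2}.$$
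There are $\binom tk$ choices for the times. Given the radii, the number of choices for the vertices is at most
$$\prod_{j=0}^{k-1}(2\ell_j+2\ell_{j+1}+5)^d\le\prod_{j=0}^k(2\ell_j+3)^{2d}.$$
Moreover (i) implies that $r\le2\sum_j(\ell_j+1)$, whence $1\le e^{-a_1r/8}\prod_je^{a_1(\ell_j+1)/4}$. The constant
$$M=\sum_{\ell\ge0}\sqrt{C_1}\,(2\ell+3)^{2d}\,e^{-a_1\ell/2}\,e^{a_1(\ell+1)/4}$$
is finite, and lemma~\ref{chain} yields
$$P(e\in\cP_t)\le e^{-a_1r/8}\sum_{k=0}^t\binom tk\Big(\frac{2d}N\Big)^kM^{k+1}\le M\exp\Big(\frac{2dMt}N-\frac{a_1r}8\Big).$$
This proves the proposition.\qed

\section{The localisation at a logarithmic distance}\label{s.loc}

We combine the speed estimate with the time reversal used in \cite{CZ}.

\begin{prop}\label{shield}
Let $x$ be an endpoint of an edge $e$ and let $1\le s\le n/2$. Let $\cG$ be a non-empty event, included in $\cD$, which does not depend on the edges of $Q(x,s)$. Then
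$$\mu_p\big(e\in\cP\cup\cI\ \big|\ Y\in\cG\big)\le Ce^{-as}.$$
\end{prop}
\begin{proof}
On $\cG$, the edge $e$ is not pivotal. We run the stationary chain during $m$ steps. If $e\in\cI_m$, then either $e$ has not been updated, or there is $t\in\{1,\dots,m\}$ such that $E_t=e$ and $e\in\cP_t$. These events involve only the sequences $(Y_t)$ and $(E_t)$. By \eqref{rev},
$$\mu_p\big(e\in\cI\ \big|\ Y\in\cG\big)\le\Big(1-\frac1N\Big)^m+\sum_{t=0}^{m-1}P\big(e\in\cP_t,\,E_{t+1}=e\ \big|\ Y_0\in\cG\big).$$
Given $Y_0\in\cG$, the law of $Y_0$ is $P_p(\,\cdot\,|\,\cG)$, so proposition~\ref{speed} applies in $Q(x,s)$. Since $E_{t+1}$ is independent of the past, the right-hand side is at most
$$e^{-m/N}+\frac mN\,C\exp\Big(\frac{C(m-1)}N-as\Big).$$
We conclude by choosing $m=\lceil asN/(2C)\rceil$.
\end{proof}

\begin{proof}[Proof of theorems~\ref{main} and~\ref{cut}]
In both theorems, we have $r\le\sqrt d\,n$. Let $x$ be an endpoint of $e$ and let $s=\lfloor r/(4\sqrt d)\rfloor$, so that $s\le n/4$. We may assume that $s\ge1$, by increasing $C$. Then $e$ is an edge of $Q(x,s)$, and every edge of $Q(x,2s)$ is at distance less than $r$ from $e$.

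The existence of a closed cut at distance at least $r$ from $e$ implies $\cD$, and it does not depend on the edges of $Q(x,s)$. Thus theorem~\ref{cut} follows from proposition~\ref{shield}.

Suppose that $\dist(e,\cP\setminus\{e\})\ge r$. If $Q(x,s)$ is pivotal, then the event of proposition~\ref{touch} occurs. If it is not, then $Y$ belongs to the event \eqref{nonpiv}, to which proposition~\ref{shield} applies. Adding the two bounds, we get the first inequality of theorem~\ref{main}. We take $r=\kappa c\ln|\Lambda|$ and we sum over $e$. The result is at most $Cd|\Lambda|^{1-a\kappa c}$. For $\kappa$ large enough, this is less than $|\Lambda|^{-c}$ for all $c\ge1$ and all $\Lambda$.
\end{proof}

\section{The distant edges of the interface}\label{s.sharp}

We prove here theorem~\ref{sharp}. The upper bound is now easy. If $x$ is an endpoint of a pivotal edge and $Q(x,\ell)$ contains no edge of $\cI$, then $X\in\cA_\ell(x)$. As $X$ has law $P_p$, inequality \eqref{onebox} shows that, with probability tending to $1$, every pivotal edge is within distance $\kappa\ln|\Lambda|$ of $\cI$, for $\kappa$ large. Theorem~\ref{main} bounds the distance from the edges of $\cI$ to $\cP$.

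For the lower bound, we fix $p\in\,]p_c,1[$ and we set $r=\lfloor\varepsilon\ln n\rfloor$, where $\varepsilon>0$ will be chosen small. The constants do not depend on $\varepsilon$, and $n$ is always large enough.

\subsection{The traps}
Let $(u_1,\dots,u_d)$ be the canonical basis and let $\Lambda'=\{4r,\dots,n-4r\}^d$. For $x\in\Lambda'$, we define two tubes
$$U_x=x+\{-3,\dots,3\}^{d-1}\times\{-3,\dots,2r\},\qquad U^\circ_x=x+\{-2,\dots,2\}^{d-1}\times\{-2,\dots,2r\}.$$
The \emph{sleeve} $U_x\setminus U_x^\circ$ is connected, and it separates $U_x^\circ$ from the rest of $Q(x,2r)$. The \emph{hairpin} is the path made of the two strands $\{x\pm u_1+ju_d:0\le j\le2r\}$ and of the two edges
$$e_x=\{x,x+u_1\},\qquad g_x=\{x-u_1,x\}.$$

\begin{defi}
A site $x\in\Lambda'$ is clean in $\omega$ if $\omega\notin\cA(x,2r,3r)$ and $\omega\cup\Ed(U_x)\notin\cA(x,r,2r)$. It is a trap of $\omega\in\cD$ if $e_x$ is pivotal and the following condition holds:
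\begin{itemize}
\item[$(*)$] no configuration of $\cD$ which agrees with $\omega\setminus\{g_x\}$ on the edges of $Q(x,2r)$ has a pivotal edge in $\Ed(Q(x,r))$.
\end{itemize}
\end{defi}
\noindent Condition $(*)$ depends only on the edges of $Q(x,2r)$. Cleanliness depends only on the edges of $Q(x,3r)$, and by lemma~\ref{arms} its $P_p$ probability is at least $1/2$.

\begin{lem}\label{clean}
With $P_\cD$ probability tending to $1$, there are at least $n^{1/3}$ clean sites $x$ such that $Q(x,4r)$ is pivotal.
\end{lem}
\begin{proof}
Let $F$ be the set of the sites $x\in\Lambda'$ such that $Q(x,4r)$ is pivotal. Every edge belongs to a box $Q(x,4r)$ with $x\in\Lambda'$. By lemma~\ref{many} and the Markov inequality, $|F|\ge an/r^d$ with probability tending to $1$. Next, we choose $K\ge a(n/r)^d$ sites of $\Lambda'$ whose boxes $Q(x,5r)$ are disjoint. Under $P_p$, the corresponding events $\{\overline\omega\in\cA(x,4r,5r)\}$ are independent and their probabilities tend uniformly to $0$. The probability that at least half of them occur is at most $e^{-K}$, which is negligible compared to $P_p(\cD)\ge(1-p)^{(n+1)^{d-1}}$. By \eqref{pivarms}, we have $|\Lambda'\setminus F|\ge K/2$ with $P_\cD$ probability tending to $1$.

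On these events, lemma~\ref{iso}, applied to the smaller of $F$ and $\Lambda'\setminus F$, shows that at least $a(n/r^d)^{1/2}$ sites $x\in F$ have a neighbour in $\Lambda'\setminus F$. For such a site, $Q(x,3r)$ misses $O(T)$ or $O(B)$. We divide $\Lambda'$ into its $(6r+1)^d$ classes modulo $6r+1$. Up to the exchange of $T$ and $B$, some class contains at least $M=\lceil4n^{1/3}\rceil$ sites $x\in F$ such that $Q(x,3r)\cap O(T)=\emptyset$. We call these sites the candidates.

We now fix a class and we condition on $O(T)$. Let $\mathcal X$ be the set of the sites $x$ of the class such that $O(T)$ meets $Q(x,4r)$ but not $Q(x,3r)$. The boxes $Q(x,3r)$, $x\in\mathcal X$, are disjoint, and their edges are independent Bernoulli variables. We reveal all the other edges. Then, as long as there is an unexamined $x\in\mathcal X$ such that $Q(x,4r)$ is joined to $B$ by revealed open edges, we examine the first such $x$ by revealing the edges of $Q(x,3r)$. At the end, no open path starting from $B$ can use an unrevealed edge, so the examined sites are exactly the candidates. Given the past, each examined site is clean with probability at least $1/2$. By Hoeffding's inequality, the probability that there are at least $M$ candidates, of which fewer than $M/4$ are clean, is at most $e^{-M/8}$. We conclude by summing over the classes and over the two roles of $T$ and $B$.
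\end{proof}

\subsection{The surgery}
\begin{lem}\label{surgery}
Let $\omega\in\cD$ and let $x$ be a clean site such that $Q(x,4r)$ is pivotal. There exists $\omega'\in\cD$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\omega$ and $\omega'$ differ only on edges touching a connected subset of $Q(x,4r)$ which contains $x$ and has at most $Cr$ vertices;
\item a pivotal edge of $\omega'$ which does not touch $Q(x,4r)$ is pivotal in $\omega$;
\item $x$ is a trap of $\omega'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\omega_1=\omega\cup\Ed(U_x)$. Consider an open path of $\omega_1$ between two vertices outside $Q(x,3r)$. If it visits $U_x$, then its first and last vertices in $U_x$ are connected in $\omega$, because $\omega\notin\cA(x,2r,3r)$. Hence $\omega_1\in\cD$, and the clusters $O_1(T),O_1(B)$ of $\omega_1$ coincide with those of $\omega$ outside $Q(x,3r)$.

Let $\gamma_T$ be a self-avoiding open path of $\omega$ from $T$ to $Q(x,4r)$, stopped at its first vertex $v_T$ in this box. If the box meets $T$, we take for $\gamma_T$ the single vertex $v_T=x+4ru_d$. We define $\gamma_B$ and $v_B$ in the same way. We claim that there is a self-avoiding path $\pi$ from $v_T$ to $v_B$ in $Q(x,4r)$, with at most $Cr$ vertices, whose part in $Q(x,2r)$ is the hairpin and whose inner vertices avoid $T\cup B$. Indeed, let
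$$R=Q(x,4r)\setminus\big(Q(x,2r)\cup T\cup B\big).$$
If $v_T$ or $v_B$ is in $T\cup B$, we first make one vertical step from it into $R$. It remains to join two distinct vertices of $R$ to the two vertices $x\pm u_1+(2r+1)u_d$, in any order, by disjoint paths of $R$. These four vertices lie in a union of at most $Cr$ unit cubes of $R$ which is connected through the faces of the cubes. Such a union is a $2$-connected graph, and Menger's theorem provides the two paths.

We build $\omega'$ from $\omega_1$ by closing all the edges touching $\pi\cup U_x^\circ$, and then opening all the edges of $\gamma_T$, $\pi$ and $\gamma_B$, except $e_x$. Point (i) holds with the set $\pi\cup U_x$. The edge $e_x$ splits $\pi$ into $\pi_T\ni v_T$ and $\pi_B\ni v_B$. The two sets
$$\big(O_1(T)\setminus\pi\big)\cup\pi_T,\qquad\big(O_1(B)\setminus\pi\big)\cup\pi_B$$
are disjoint and they contain $T$ and $B$ respectively. No open edge of $\omega'$ leaves either of them, since $\pi$ is attached to the other vertices only through the last edges of $\gamma_T$ and $\gamma_B$. It follows that $\omega'\in\cD$, that (ii) holds and that $e_x$ is pivotal in $\omega'$.

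It remains to check $(*)$. Let $\zeta$ be the restriction of $\omega'\setminus\{g_x\}$ to $Q(x,2r)$. Suppose that an edge $f$ of $Q(x,r)$ is pivotal in some extension of $\zeta$. Its endpoints are then in two distinct clusters of $\zeta$, both meeting $S(x,2r)$. In $\zeta$, each strand is a cluster and the other vertices of $U_x^\circ$ are isolated. A neighbour of a strand is in the same strand or is isolated. Thus $f$ does not touch $U_x^\circ$, and its endpoints are joined to $S(x,2r)$ by paths which are open in $\omega_1$. Since $\omega_1\notin\cA(x,r,2r)$, they are joined to each other by an open path of $\omega_1$ in $Q(x,2r)$. We replace each excursion of this path in $U_x^\circ$ by a path in the sleeve. We get a path which is open in $\zeta$, a contradiction.
\end{proof}

\begin{prop}\label{traps}
For $\varepsilon$ small enough, with $P_\cD$ probability tending to $1$, there are at least $n^{1/4}$ traps.
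\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of the configurations which satisfy the conclusion of lemma~\ref{clean} and have fewer than $n^{1/4}$ traps. For each $\omega\in\mathcal B$, the surgery $(\omega,x)\mapsto(\omega',x)$ can be done at $n^{1/3}$ sites at least. By (i) and (ii), a trap of $\omega'$ outside $Q(x,7r)$ is a trap of $\omega$. By (iii), a given $\omega'$ therefore arises from at most $n^{1/4}+(14r+1)^d$ sites $x$. The number of connected sets as in (i) is at most $e^{Cr}$. Hence $(\omega',x)$ has at most $e^{Cr}$ preimages, each of which satisfies $P_\cD(\omega)\le e^{Cr}P_\cD(\omega')$. We obtain
$$n^{1/3}P_\cD(\mathcal B)\le e^{Cr}\big(n^{1/4}+(14r+1)^d\big).$$
If $C\varepsilon<1/12$, then $P_\cD(\mathcal B)$ tends to $0$.
\end{proof}

\subsection{Proof of theorem~\ref{sharp}}
We run the stationary chain in continuous time, each edge being updated at the rings of an independent Poisson clock of rate $1$. The invariant law is still $\mu_p$. Let $\tau=n^{-1/20}$ and $J=\lceil n^{1/10}\rceil$. We select sites during $[0,\tau]$, until we have $J$ of them. A site $x$ is selected at time $t$ if it is a trap of $Y_{t-}$, if $e_x$ is updated at time $t$ with a coin equal to $1$, and if $Q(x,2r)$ is disjoint from the corresponding boxes of the sites already selected. This update is blocked, so $e_x$ enters the interface.

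Let $q$ be the probability that fewer than $J$ sites are selected. While the selection goes on and there are at least $n^{1/4}$ traps, it proceeds at a rate at least $p(n^{1/4}-J(8r+1)^d)\ge pn^{1/4}/2$. The expected number of selected sites is at most $J$. By stationarity and proposition~\ref{traps},
$$J\ge\frac p2\,n^{1/4}\,\tau\,\big(q-o(1)\big),$$
so $q$ tends to $0$. Once $x$ is selected, the conditional probability that another clock of $Q(x,2r)$ rings before time $\tau$ is at most $Cr^d\tau=o(1)$. By the Markov inequality, with probability tending to $1$, there are at time $\tau$ at least $J/2$ sites $x$, with disjoint boxes $Q(x,2r)$, such that $e_x\in\cI_\tau$ and $Y_\tau$ satisfies $(*)$ at $x$.

For each of them, consider the event that the only update in $Q(x,2r)$ during $]\tau,2\tau]$ is an update of $g_x$ with a coin equal to $0$. Given the past, these events are independent and have probability at least $(1-p)\tau/2$. Since $J\tau\to\infty$, one of them occurs with probability tending to $1$. For the corresponding site, $e_x\in\cI_{2\tau}$ and, by $(*)$, no edge of $Q(x,r)$ is in $\cP_{2\tau}$. Hence $\dist(e_x,\Lambda^c\cup\cP_{2\tau})\ge r-1$, which is the desired lower bound.\qed

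\section{The law of an edge far from the pivotal edges}\label{s.cond}

The level $k$ is the set $\{x\in\Lambda:x_d=k\}$. It has $A=(n+1)^{d-1}$ vertices. For $j<h$, let $R_{j,h}$ be the union of the levels $j,\dots,h$ and let $\cD_{j,h}$ be the event that no open path joins the level $j$ to the level $h$. This event is included in $\cD$ and it depends only on the edges of $R_{j,h}$. Its $P_p$ probability is a non-decreasing function $Z(h-j)$ of the height, and $Z(h-j)\ge(1-p)^A$. Proposition~\ref{deloc} states that $Z(\lfloor\alpha n\rfloor)\ge bZ(n)$.

\begin{proof}[Proof of theorem~\ref{cond} from proposition~\ref{deloc}]
The conditioning event is not empty, since it contains the configuration with no open edge. As $r\le n/4$, we may assume that $n$ is large, by increasing $C$. Let $h=\lfloor n/5\rfloor$. One of the slabs $R_{0,h}$, $R_{n-h,n}$ is at distance at least $n/4$ from $e$. If it is not crossed vertically, it contains all the pivotal edges. Thus the conditioning event has probability at least $b$, and we apply theorem~\ref{main}.
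\end{proof}

Proposition~\ref{deloc} follows from a bounded number of applications of the next inequality: there exists $b'>0$ such that, for $n$ large enough,
\begin{equation}\label{step}
\alpha n\le h\le n\quad\Longrightarrow\quad Z\big(\lfloor2h/3\rfloor\big)\ge b'Z(h).
\end{equation}
To prove it, we work in $R_{0,h}$ under the measure $\mathbb P=P_p(\,\cdot\,|\,\cD_{0,h})$. Let $O$ be the cluster of the level $0$ and let $\sigma_k$ be the proportion of the vertices of the level $k$ which belong to $O$, with $\sigma_k=0$ for $k\ge h$. We set $k_0=\lceil h/2\rceil$ and $k_*=\lfloor2h/3\rfloor$. Inequality \eqref{step} means that $\mathbb P(\sigma_{k_*}=0)\ge b'$.

We shall see that, with a probability bounded from below, $O$ has a small volume above the level $k_0$, and that it must then die out quickly. We use a small parameter $\eta\in\,]0,\alpha/100[$, chosen at the end. The constants may depend on $d,p,\alpha$, but not on $\eta$, and $n$ is large enough depending on $\eta$. All the estimates are uniform in $h$.

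\subsection{The cost of the defects}
Let $\ell=\lceil\ln^2n\rceil$ and $K_y=y+\{-\ell,\dots,\ell\}^d$. For $k_0\le k\le k_*$, let $W_k$ be the rectangular box formed by the sites $y$ such that $K_y\subset R_{k,h}$, and let $N_k$ be the number of the sites $y\in W_k$ such that $K_y$ is irregular.

For $z\in R_{k+2\ell,h}$, let $K'_z$ be the cube of side $4\ell$ included in $R_{0,h}$ whose centre is closest to $z$. We have
$$Q(z,2\ell)\cap R_{0,h}\subset K'_z\subset Q(z,4\ell)\cap R_{k,h}.$$
We call $z$ exceptional if $K'_z$ has two clusters of diameter at least $2\ell$, and we denote by $N'_k$ the number of the exceptional sites in $R_{k+2\ell,h}$. The variable
$$H_k=\frac{N_k}\ell+\frac{N'_k}{\ell^{d-1}}$$
depends only on the edges of $R_{k,h}$.

\begin{lem}\label{moment}
There exists $a_2>0$ such that $P_p(H_k\ge u)\le2e^{-a_2u}$ for all $u\ge0$.
\end{lem}
\begin{proof}
Consider at most $|\Lambda|$ events of probability at most $q$, which can be divided into $J$ families of independent events. By H\"older's inequality, the number $\nu$ of those which occur satisfies $\Ex(e^{\lambda\nu})\le\exp(|\Lambda|qe^{\lambda J})$. We use proposition~\ref{pisztora}. For $N_k$, we take $J=(2\ell+1)^d$, $q=\exp(-a\ell^{d-1})$ and $\lambda=2a_2/\ell$. For $N'_k$, we take $J=(8\ell+1)^d$, $q=\exp(-a\ell)$ and $\lambda=2a_2/\ell^{d-1}$. If $a_2$ is small, both expectations are at most $2$, because $\ell\ge\ln^2n$. The Cauchy--Schwarz inequality gives $\Ex_p(e^{a_2H_k})\le2$.
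\end{proof}

Under $\mathbb P$, the defects above a level are controlled by the cost of cutting $O$ at this level. We set $\gamma=1/(2d)$.

\begin{lem}\label{section}
With $\mathbb P$ probability tending to $1$, we have $H_k\le CA\sigma_k^{1-\gamma}$ for all $k\in\{k_0,\dots,k_*\}$ such that $\sigma_k>0$.
\end{lem}
\begin{proof}
Let $S$ be a set of $s\ge1$ vertices of the level $k$. Let $\mathcal F_S$ be the event that every open path from the level $0$ to the level $k$ first hits the level $k$ in $S$. It occurs when $S$ is the trace of $O$ on the level $k$. It depends neither on the edges of $R_{k,h}$, nor on the $s$ vertical edges just below $S$. If it occurs and these $s$ edges are closed, then $\cD_{0,k}$ occurs. Thus $P_p(\mathcal F_S)\le(1-p)^{-s}Z(h)$. Since $\mathcal F_S$ and $H_k$ are independent under $P_p$,
$$\mathbb P\big(A\sigma_k=s,\,H_k\ge u\big)\le2\binom As(1-p)^{-s}e^{-a_2u}\le2\exp\big(C_0A^\gamma s^{1-\gamma}-a_2u\big),$$
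where we used $\binom As\le(eA/s)^s$. For $u=(C_0+1)A^\gamma s^{1-\gamma}/a_2$, this is at most $2\exp(-A^\gamma)$. We sum over $k$ and $s$.
\end{proof}

\subsection{The volume of the cluster of the bottom}
We partition $W_{k_0}$ into at most $\eta^{-d}$ rectangular \emph{cells}, whose sides have between $\lceil\eta n\rceil$ and $2\lceil\eta n\rceil$ vertices. A set $V$ \emph{fills} a cell $\Delta$ if $|V\cap K_y|>0.3\,\theta|K_y|$ for more than two thirds of the sites $y\in\Delta$. Let $\cG$ be the event that $O$ fills no cell.

\begin{lem}\label{cells}
We have $\mathbb P(\cG)\ge3^{-\eta^{-d}}$.
\end{lem}
\begin{proof}
Let $\Delta$ be a cell, let $i_1,i_2$ be its lowest and highest levels and let $j=i_1+i_2-h$. We have $0\le j<h$, and $K_y\subset R_{j,h}$ for $y\in\Delta$. Let $O^-,O^+$ be the clusters of the levels $j$ and $h$ in $R_{j,h}$. The reflection $x_d\mapsto i_1+i_2-x_d$ preserves $R_{j,h}$ and $\Delta$. Hence, given $\cD_{j,h}$, the sets $O^-$ and $O^+$ have the same probability to fill $\Delta$.

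On $\cD_{j,h}$, the traces of $O^-$ and $O^+$ on $K_y$ are disjoint unions of clusters of $K_y$ meeting its boundary. If $K_y$ is regular, one of these traces has at most $0.1\,\theta|K_y|$ vertices. So, if both sets fill $\Delta$, then $H_{k_0}\ge|\Delta|/(3\ell)$. By lemma~\ref{moment}, the conditional probability of this event is at most $2(1-p)^{-A}\exp(-a_2(\eta n)^d/(3\ell))$, which tends to $0$. Since $O\cap R_{j,h}\subset O^-$ and $\cD_{j,h}\subset\cD_{0,h}$, we get
$$\mathbb P\big(O\text{ fills }\Delta\ \big|\ \cD_{j,h}\big)\le P_p\big(O^-\text{ fills }\Delta\ \big|\ \cD_{j,h}\big)\le\frac23.$$
The event $\{O\text{ fills }\Delta\}$ is increasing in $O$, and $\cD_{j,h}$ is decreasing in the cluster of the level $h$. By proposition~\ref{bhk}, they are positively correlated under $\mathbb P$, so $\mathbb P(O\text{ fills }\Delta)\le2/3$. Finally, $\cG$ is an intersection of at most $\eta^{-d}$ events which are decreasing in $O$ and have probability at least $1/3$. We apply proposition~\ref{bhk} again.
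\end{proof}

\begin{lem}\label{volume}
Let $V_k=|O\cap R_{k+2\ell,h}|$. On the event $\cG$, we have
$$V_{k_0}\le C\eta nH_{k_0},\qquad V_k\le C\big(H_k^{d/(d-1)}+\ell^dH_k\big)\quad\text{for }k_0\le k\le k_*.$$
\end{lem}
\begin{proof}
For $y\in W_k$, let $\rho(y)=|O\cap K_y|/(\theta|K_y|)$. If $K_y$ is regular, then $\rho(y)\le0.1$ or $\rho(y)\ge0.9$. Along an edge, $\rho$ varies by at most $1/(\theta\ell)$. Let $F_t=\{y\in W_k:\rho(y)>t\}$. For $t\in[0.3,0.7]$, both endpoints of an edge of $\partial_{W_k}F_t$ are thus centres of irregular cubes, whence
$$\int_{0.3}^{0.7}|\partial_{W_k}F_t|\,dt\le\frac{d\,N_k}{\theta\ell}.$$
We choose $t$ in this interval so that $F=F_t$ satisfies $|\partial_{W_k}F|\le CH_k$. On $\cG$, the set $F$ occupies at most two thirds of each cell. For $k=k_0$, lemma~\ref{iso} applied in each cell gives $|F|\le C\eta nH_{k_0}$. For any $k$, the sides of $W_k$ are longer than $\alpha n/4$. As $\eta<\alpha/100$, the cells meeting $W_k$ have a total volume at most $\frac98|W_k|$, so $|F|\le\frac34|W_k|$. Lemma~\ref{iso} applied in $W_k$ gives $|F|\le CH_k^{d/(d-1)}$.

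It remains to compare $V_k$ and $|F|$. Let $z\in O\cap R_{k+2\ell,h}$. By shifting each coordinate of $z$ by $0$ or $\pm\ell$, we obtain $y\in W_k$ with $K_y\subset K'_z$. Each $y$ comes from at most $3^d$ sites $z$. Since $z$ is connected to the level $0$, its cluster in $K'_z$ has diameter at least $2\ell$. If $K_y$ is regular and $z$ is not exceptional, this cluster contains the large cluster of $K_y$, and $y\in F$. Therefore
$$V_k\le3^d\big(|F|+N_k\big)+N'_k\le3^d|F|+C\ell^dH_k.$$
Both inequalities follow, because $\ell^d\le\eta n$.
\end{proof}

\subsection{Proof of proposition~\ref{deloc}}
With $\mathbb P$ probability at least $b'=\frac12\,3^{-\eta^{-d}}$, both $\cG$ and the event of lemma~\ref{section} occur. We show that $\sigma_{k_*}=0$ in this case, provided $\eta$ is small enough.

Suppose on the contrary that $\sigma_{k_*}>0$. Then $\sigma_k\ge1/A$ for $k_0\le k\le k_*$. We insert the bound of lemma~\ref{section} into lemma~\ref{volume}. Since $(1-\gamma)d/(d-1)\ge1+\gamma$ and $\ell^d\sigma_k^{-2\gamma}\le\ell^dA^{1/d}\le n$, we obtain a constant $C_2$, independent of $\eta$, such that
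\begin{equation}\label{giorgi}
\sum_{j\ge k_0+2\ell}\sigma_j\le C_2\,\eta n,\qquad\sum_{j\ge k+2\ell}\sigma_j\le C_2\,n\,\sigma_k^{1+\gamma}\quad\text{for }k_0\le k\le k_*.
\end{equation}
By the first inequality, there is a level $k_1$ such that
$$k_0<k_1\le k_0+2\ell+\sqrt\eta\,n,\qquad\sigma_{k_1}\le C_2\sqrt\eta.$$
By the second one, as long as $k_i\le k_*$, there is a level $k_{i+1}$ such that
$$k_i<k_{i+1}\le k_i+2\ell+2C_2\,n\,\sigma_{k_i}^\gamma,\qquad\sigma_{k_{i+1}}\le\frac{\sigma_{k_i}}2.$$
Let $I=\lfloor\log_2A\rfloor+2$. The levels constructed with $i\le I$ satisfy
$$k_i-k_0\le2\ell I+\sqrt\eta\,n+2C_2\,n\sum_{j\ge0}\big(2^{-j}C_2\sqrt\eta\big)^\gamma.$$
We fix $\eta$ so small that the right-hand side is less than $\alpha n/7$ for $n$ large. As $k_*-k_0\ge\alpha n/6-2$, the construction goes on until the index $I$, and $k_I\le k_*$. But $\sigma_{k_I}\le2^{1-I}<1/A$, which is a contradiction. This proves \eqref{step}, hence proposition~\ref{deloc} and theorem~\ref{cond}.\qed

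\end{document}
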